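\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\EE}{{\bf E}}
\newcommand{\PP}{{\bf P}}
\newcommand{\eps}{\varepsilon}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\bf Sign Changes of the Derivatives of\\[2pt]
the Limiting Quicksort Density Function}

\vspace{4ex}
{\sl ABSTRACT}
\end{center}

\begin{small}
Let $f$ be the limiting density of the normalized number of comparisons made by
{\tt Quicksort}. Fill and Janson asked in 2000 about the sign changes of the
derivatives of~$f$. We prove that the number of sign changes of $f^{(k)}$ is of exact
order~$k^2$. (For a normal or stable density it equals~$k$.) The largest real zero
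of $f^{(k)}$ is asymptotic to~$k$, and the smallest to $-(2-1/\ln 2)\ln k$. The proof
rests on matching upper and lower bounds for high derivatives of~$f$, which we obtain
from a delay differential equation in the complex plane.
\smallskip\par\noindent
{\em AMS\/} 2020 {\em subject classifications.\/} Primary 68W40; secondary 60E05,
60E10, 30C15.
\smallskip\par\noindent
{\em Key words and phrases.\/} {\tt Quicksort}, density, sign changes, zeros of
derivatives, bell-shaped function, delay differential equation.
\smallskip\par\noindent
\end{small}

\section{Introduction and summary}

Let $X_n$ be the number of comparisons that {\tt Quicksort} makes on $n$ distinct keys
in random order. R\'egnier~\cite{Reg} and R\"osler~\cite{Roe} showed that
$(X_n-\EE X_n)/n$ converges in law to a random variable~$Y$ with mean~$0$ and variance
$7-\frac23\pi^2<\frac12$, and the limit satisfies
\begin{equation}\label{fix}
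Y\stackrel{\mathcal L}{=}UY+(1-U)Z+g(U),\qquad g(u):=1+2u\ln u+2(1-u)\ln(1-u).
\end{equation}
On the right, $Z$ is a copy of~$Y$, $U$ is uniform on $(0,1)$, and the three variables
are independent. The function $M(s):=\EE e^{sY}$ is entire~\cite{Roe}, and
\eqref{fix} gives
\begin{equation}\label{Meq}
M(s)=\int_0^1M(us)\,M((1-u)s)\,e^{sg(u)}\,du .
\end{equation}

Tan and Hadjicostas~\cite{TH} proved that $Y$ has a density~$f$. Fill and
Janson~\cite{FJ} proved that $\phi(t):=M(it)$ decays faster than every power, that $f$
is positive and smooth with rapidly decreasing derivatives, and that
\begin{equation}\label{inteq}
f(x)=2\,\EE\int_{1/2}^1 f\Bigl(\frac{x-g(u)-(1-u)Z}{u}\Bigr)\frac{du}{u}.
\end{equation}
(This is their Theorem~4.1, folded by the symmetry $u\leftrightarrow1-u$.)
Zacharovas~\cite{Z} showed that $\phi$ decays exponentially, so that $f$ is analytic.
Knessl and Szpankowski~\cite{KS} derived formal asymptotics for the tails, and
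Janson~\cite{J} and Fill and Hung~\cite{FH} gave rigorous bounds. We shall use
Lemmas~5.1 and~6.1 of~\cite{J}: with $\kappa:=2-1/\ln2$,
\begin{equation}\label{janson}
M(-\lambda)\le\exp(\kappa\lambda\ln\lambda+C\lambda+1),\qquad
M(\lambda)\le\exp(e^\lambda+C\lambda),\qquad\lambda>0 .
\end{equation}

Fill and Janson~\cite[Remark~1.1(b)]{FJ} asked how the derivatives of~$f$ change sign.
Eighteen years later, Fill and Hung~\cite[Remark~1.3(b)]{FH} pointed out that even the
signs of the derivatives near $\pm\infty$ had not been identified. Let $N_k$ be the
number of sign changes of $f^{(k)}$. Rolle's theorem gives $N_k\ge k$. A density for
which equality always holds is called \emph{bell-shaped}. All stable densities are
bell-shaped~\cite{Kw}, and the whole class was characterized by Kwa\'snicki and
Simon~\cite{KwS}; that theory does not give the growth of $N_k$ outside the class.
Our main result determines the order of this growth for {\tt Quicksort}.

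\begin{theorem}\label{T:main}
Let $N_k^*$ be the number of real zeros of $f^{(k)}$, counted with multiplicity. There
are positive constants $c$, $C$, $\Lambda$ for which the following hold.
\begin{enumerate}
\item[\rm(i)] $ck^2\le N_k\le N_k^*\le Ck^2$ for every $k\ge1$.
\item[\rm(ii)] As $k\to\infty$, the smallest real zero of $f^{(k)}$ is
$-\kappa\ln k+O(\ln\ln k)$ and the largest is $(1+o(1))k$. The function $f^{(k)}$ is
positive to the left of its zeros and has sign $(-1)^k$ to the right of them.
\item[\rm(iii)] For large~$k$, every interval of length~$2\Lambda$ contained in
$[-\kappa\ln k+\Lambda,\,ck]$ contains at least $k/4$ sign changes and at most $Ck$
zeros of~$f^{(k)}$.
\end{enumerate}
\end{theorem}

Here is the reason for the exponent~$2$. A very unbalanced first split adds
about~$1$ to~$Y$, so that $f^{(k)}(x)$ behaves roughly like $-(2/x)f^{(k-1)}(x-1)$ for
large~$x$. Each differentiation therefore copies the existing oscillations one unit to
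the right. Meanwhile, nearly balanced splits create new oscillations of frequency
$\asymp k$ near $-\kappa\ln k$. The main difficulty is to show that the copies are
never cancelled. Indeed, they are tiny: we shall see that near $x\in[0,ck]$ the size of
$f^{(k)}$ is $k^{k-2x}e^{O(k)}$.

In Section~\ref{S:tails} we find two half-lines on which $f^{(k)}$ has no zeros.
Section~\ref{S:delay}, the core of the paper, excludes cancellation for a transform
of~$f$ that satisfies a delay equation. Section~\ref{S:size} carries the resulting
bounds over to~$f$, and Section~\ref{S:count} converts them into counts of zeros.
Throughout, $c$ and $C$ are positive constants that may change from one occurrence to
the next and may depend on parameters that have been fixed.

\begin{remark}
Our constants are not explicit. Thus we do not determine $N_k$ for any particular
$k\ge1$, and we do not decide whether $f$ is log-concave, which was also asked
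in~\cite{FJ}. We do not know whether $N_k/k^2$ converges.
\end{remark}

\section{The signs of the derivatives in the tails}\label{S:tails}

\begin{theorem}\label{T:tails}
{\rm(a)} There is a constant $\lambda_0$ such that $f^{(k)}(x)>0$ whenever
$\lambda:=e^{-x/\kappa}$ satisfies $\lambda\ge\lambda_0$ and $k\ln\lambda\le\lambda$.

{\rm(b)} For each $\eps\in(0,1)$ there is an $x_\eps$ such that
$(-1)^kf^{(k)}(x)>0$ for all $k\ge0$ and $x\ge x_\eps+(1+\eps)k$.
\end{theorem}

We need three lemmas. The case $\sigma=0$ of the first is Zacharovas's
theorem~\cite{Z}; we include a short proof.

\begin{lemma}\label{L:M}
There are constants $c_0,C>0$ such that, for all real $t$, all $\sigma_1\ne0$, and all
$\sigma$ between $0$ and~$\sigma_1$,
\[
|M(\sigma+it)|\le C\,M(\sigma_1)\exp\bigl(-c_0|t|(1-\sigma/\sigma_1)\bigr).
\]
In particular, $|\phi(t)|\le Ce^{-c_0|t|}$ and $|\phi'(t)|\le Ce^{-c_0|t|/2}$.
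\end{lemma}

\begin{proof}
Let $B:=\sup_{t\ge0}(1+t)^2|\phi(t)|$, define $c_0$ by $e^{32Bc_0}=3/2$, and put
$w(t):=(1+t)^2e^{c_0t}|\phi(t)|$. Then $w\le 3B/2$ on $[0,32B]$. By~\eqref{Meq},
$t|\phi(t)|\le\int_0^t|\phi(a)\phi(t-a)|\,da$, whence
$w(t)\le 8t^{-1}\max_{[0,t]}w^2$. At a first point $t>32B$ with $w(t)=2B$ this would
give $2B<B$. Hence $w<2B$ everywhere.

Now apply the Phragm\'en--Lindel\"of principle to
$M(s)\exp(-ic_0s+ic_0s^2/(2\sigma_1))$ in the strip between $\Re s=0$ and
$\Re s=\sigma_1$. Since $M(\sigma_1)\ge1$, this gives the bound for $t\ge0$, and
conjugation gives it for $t<0$. Cauchy's estimate yields the bound on~$\phi'$.
\end{proof}

The next lemma refines the iteration used in \cite{J,FH}.

\begin{lemma}\label{L:lowerf}
For $x\le0$ we have $f(x)\ge\exp(-Ce^{-x/\kappa})$.
\end{lemma}

\begin{proof}
Note that $g(1/2)=-\kappa\ln2$. Let $m_n$ be the minimum of~$f$ on
$I_n:=\{x:|x+n\kappa\ln2|\le1+2^{-n}\}$. A change of variable in~\eqref{inteq} gives
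\[
f(x)=2\int_{1/2}^1\int_{-\infty}^\infty f(x-g(u)-ur)\,f(x-g(u)+(1-u)r)\,dr\,du .
\]
If $x\in I_{n+1}$, and $u-\frac12$ and $|r|$ are at most $c2^{-n}$, then both arguments
lie in~$I_n$. So $m_{n+1}\ge c4^{-n}m_n^2$, and $2^{-n}\ln m_n$ is bounded below. The
intervals $I_n$ cover $(-\infty,0]$, and $e^{-x/\kappa}\asymp2^n$ on~$I_n$.
\end{proof}

Let $0<\delta<1$. Start with one fragment of size~$1$, and keep splitting every fragment
of size greater than~$\delta$ in an independent uniform ratio. This stops almost surely,
since the expected sum of squared sizes in generation~$n$ is at most $(2/3)^n$.
Iterating~\eqref{fix} accordingly gives
\begin{equation}\label{frag}
Y\stackrel{\mathcal L}{=}T+\sum_iw_iY_i .
\end{equation}
Here the $w_i\le\delta$ are the final sizes, the $Y_i$ are independent copies of~$Y$,
independent of the splitting, and a split of size~$w$ in ratio~$u$ contributes $wg(u)$
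to~$T$. Let $N$ be the number of split fragments neither of whose parts is split.
These fragments are disjoint, so $1\le N\le1/\delta$. Moreover, at least $N$ of the
$w_i$ exceed~$\delta/2$.

\begin{lemma}\label{L:toll}
We have $T\ge-\kappa\ln N-2$.
\end{lemma}

\begin{proof}
We use induction on the splitting tree, rescaling subtrees to size~$1$. Write
$g=1-2\mathcal H$, where $\mathcal H\le\ln2$ is the entropy function. Then
$g+\kappa\mathcal H\ge0$. Also $g(u)+2(1-u)\ge0$, because
$\mathcal H(u)-(1-u)\le\ln(1+e^{-1})<\frac12$.

If neither part of the first split is split again, then $T=g(u)>-2$. If only the part
of size~$u$ is, then $T\ge g(u)-u(\kappa\ln N+2)\ge-\kappa\ln N-2$. If both are, with
counts $N'+N''=N$, use $u\ln N'+(1-u)\ln N''\le\ln N-\mathcal H(u)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:tails}(a)]
We may assume $k\ge1$. Take $\delta:=e^{3/\kappa}/\lambda$, so that $k\delta\to0$
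uniformly as $\lambda\to\infty$. Let $p$ be the conditional density of $\sum w_iY_i$
given the splitting, and put $\xi:=x-T$. Then $f^{(j)}(x)=\EE\,p^{(j)}(\xi)$ for all~$j$,
and Lemma~\ref{L:toll} gives
\begin{equation}\label{xi}
\xi\le2+\kappa\ln(N/\lambda)\le-1 .
\end{equation}
Put $\Psi(\tau):=\ln M(-\tau)$ and $\phi_\tau(t):=M(-\tau-it)/M(-\tau)$. Then $\Psi''>0$,
and $\Psi'$ increases from $0$ to $\infty$ on $[0,\infty)$. For every $\theta>0$,
\begin{equation}\label{pinv}
p^{(j)}(\xi)=\frac{\theta^j}{2\pi}\,e^{\theta\xi+\sum\Psi(\theta w_i)}
\int_{-\infty}^\infty\Bigl(1+\frac{it}{\theta}\Bigr)^je^{it\xi}
\prod_i\phi_{\theta w_i}(w_it)\,dt .
\end{equation}
For $\tau\ge0$ in a bounded set, $|\phi_\tau(t)|\le\exp(-c\min(t^2,|t|))$. This follows
from Taylor's formula for small~$|t|$, from Lemma~\ref{L:M} for large~$|t|$, and from
compactness in between.

First take $\theta=1/\delta$ in~\eqref{pinv} and keep just one factor with
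$w_i>\delta/2$. For $j\le k$ this gives
\[
|p^{(j)}(\xi)|\le(Ck\lambda)^{k+1}e^{(\xi+\Psi(1))/\delta}\le e^{C\lambda+\xi/\delta}.
\]
By Lemma~\ref{L:lowerf} we can thus fix a constant~$d$ such that
\begin{equation}\label{bad}
|p^{(j)}(\xi)|\le f(x)/4\qquad\text{if $\xi<-d$ and $j\le k$.}
\end{equation}

Next suppose $-d\le\xi\le-1$. Then $N\ge c/\delta$ by~\eqref{xi}. Consider
\[
\xi+k/\theta+\sum_iw_i\Psi'(\theta w_i).
\]
For large $\lambda$, this is negative when $\theta\delta$ is a small constant and
positive when $\theta\delta$ is a large constant. Choose $\theta\asymp1/\delta$ at which
it vanishes, and put $V:=\sum w_i^2\Psi''(\theta w_i)\asymp\delta$ and $t=s/\sqrt V$.
For bounded~$s$, the integrand in~\eqref{pinv} with $j=k$ equals
\[
\exp\bigl(-s^2/2+O(k\delta s^2+\delta^{1/2}|s|^3)\bigr).
\]
For all $s$ and $j\le k$, its modulus is at most
\[
\exp\bigl((Ck-cN)\min(\delta^2t^2,\delta|t|)\bigr)\le\exp\bigl(-c\min(s^2,|s|)\bigr).
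\]
So the integral is $(1+o(1))\sqrt{2\pi/V}$ for $j=k$ and $O(V^{-1/2})$ for $j=0$,
uniformly. Hence $p^{(k)}(\xi)\ge c\,\theta^kp(\xi)\ge p(\xi)$ for large~$\lambda$.
Together with~\eqref{bad}, this gives $f^{(k)}(x)\ge f(x)/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:tails}(b)]
Put $\delta:=\eps/14$, $G_k:=(-1)^kf^{(k)}$, and $\ell(x):=x^{-(1+3\delta)x}$. We prove by
induction on~$k$ that $G_k(x)\ge\ell(x)$ for $x\ge x_\eps+(1+\eps)k$. Below, ``large''
refers to a threshold that depends only on~$\eps$.

For large $x$, let $\sigma:=(1-\delta)\ln x$. Invert $M$ on the line $\Re s=\sigma$, and
use Lemma~\ref{L:M} with $\sigma_1=\ln x$ and~\eqref{janson}. This gives
\begin{equation}\label{crude}
|f^{(j)}(y)|\le e^{Cx}x^ke^{-\sigma y}\qquad\text{for all real $y$ and $0\le j\le k\le x$.}
\end{equation}
Differentiating~\eqref{inteq}, we find
\begin{equation}\label{Gk}
G_k(x)=2\,\EE\int_{1/2}^1G_k(y(u))\,u^{-k-1}\,du,\qquad y(u):=Z+\frac{x-g(u)-Z}{u}.
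\end{equation}
Chebyshev's inequality gives $\PP(|Z|\le1)\ge\frac12$. If $|Z|\le1$ and
$u\ge u_1:=1-x^{-1-\delta}$, then $x-1\le y(u)\le x-1+o(1)$, and so
$\ell(y(u))\ge x^{1+2\delta}\ell(x)$.

Take $k=0$. If $f\ge c\ell$ on $[x-1,x-\frac12]$, with $x$ large, then \eqref{Gk} gives
$f(x)\ge cx^\delta\ell(x)$ with the same~$c$. Since $f$ is positive, induction in steps
of length~$\frac12$ shows that $f(x)\ge cx^\delta\ell(x)\ge\ell(x)$ for large~$x$.

Now let $k\ge1$, and suppose first that $Z\le(1-\delta)x$. Then $y\ge x-1$ and
$y'=-D/u$, where $D:=y-Z+g'(u)\ge1$. The function $H(u):=u^{-k}/D$ tends to $0$ as
$u\to1$. It is decreasing, because
\[
-\frac{H'}{H}=\frac{k-1}{u}+\frac{g''(u)}{D}>0 .
\]
Integration by parts turns the integral in~\eqref{Gk} into
\begin{equation}\label{parts}
\int_{1/2}^1G_{k-1}(y(u))\,|H'(u)|\,du-H(\tfrac12)\,G_{k-1}(y(\tfrac12)).
\end{equation}
By the induction hypothesis, the first term is nonnegative. When $|Z|\le1$ it is at
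least $H(u_1)x^{1+2\delta}\ell(x)\ge\frac12x^{2\delta}\ell(x)$. So for large $x$ it
contributes at least $2\ell(x)$ to $G_k(x)$.

There remain the second term in~\eqref{parts} and the event $Z>(1-\delta)x$. In both
cases $y+Z\ge(2-\delta)x-1$, and the weights $H(\frac12)$ and $u^{-k-1}$ are at most
$2^{k+1}$. Also $k\le x/(1+\eps)\le(1-7\delta)x$. By~\eqref{crude}, their total
contribution has modulus at most
\[
e^{Cx}x^k\,M(\sigma)\,e^{-\sigma((2-\delta)x-1)}\le e^{Cx}x^{k-(2-3\delta)x}
\le e^{Cx}x^{-(1+4\delta)x}\le\ell(x)
\]
for large~$x$. This completes the induction.
\end{proof}

\section{A delay equation for a transform of the density}\label{S:delay}

Put $\psi(\lambda):=M(-\lambda)\lambda^{-2\lambda}$ and
\[
\beta(z):=\int_0^\infty\psi(\lambda)\,e^{\lambda z}\,d\lambda .
\]
By~\eqref{janson}, $\psi(\lambda)\le\exp(-\lambda\log_2\lambda+C\lambda+1)$. So $\beta$ is
entire and
\begin{equation}\label{growth}
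|\beta(z)|\le\exp(C2^x)\qquad\text{if $x\ge0$ and $\Re z\le x$.}
\end{equation}
Equation~\eqref{Meq} says that
$\lambda e^\lambda\psi(\lambda)=\int_0^\lambda\psi(a)\psi(\lambda-a)\,da$. Therefore
\begin{equation}\label{delay}
\beta'(z+1)=\beta(z)^2 .
\end{equation}
If $\Im z>\pi$, then by~\eqref{janson} $\psi(\lambda)e^{\lambda z}$ decays exponentially
throughout the first quadrant. Rotating the contour gives
\begin{equation}\label{rot}
\beta(z)=i\int_0^\infty\phi(-t)\,e^{-2it\ln t+\pi t+itz}\,dt ,
\end{equation}
and by Lemma~\ref{L:M} this remains valid for $\Im z>\pi-c_0$. Up to a change of
variable, the transform~\eqref{rot} and its delay equation are those used by
Zacharovas~\cite{Z}. A closely related equation underlies Drmota's analysis of the
height of binary search trees~\cite{D}.

By~\eqref{rot}, $\beta$ is bounded for $\Im z\ge\pi-c_0/2$. Put $y_-:=\pi-c_0/4$ and
$y_+:=\pi+1$. One integration by parts and the Riemann--Lebesgue lemma give
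\begin{equation}\label{back}
\beta(x+iy_\pm)\sim-1/x\qquad\text{as }x\to+\infty .
\end{equation}
This section is devoted to the following theorem.

\begin{theorem}\label{T:beta}
{\rm(a)} For all real $x$ and $j\ge0$ we have $|\beta^{(j)}(x+iy_\pm)|\le C^{j+1}j!$.
If $n:=\lfloor x\rfloor\ge1$, then
\[
|\beta^{(j)}(x+iy_\pm)|\le C^{j+1}j!\;n^{-\min(j+1,\,2n)} .
\]
{\rm(b)} There are constants $c,C,K>0$ with the following property. For all large~$k$
and all integers~$n$ with $\log_2k+C\le n\le ck$, there is a $j\in(k,Kk]$ such that
\[
|\beta^{(j)}(n+iy_+)|\ge C^{-k}k^{j-2n}.
\]
\end{theorem}

\begin{proof}[Proof of part (a)]
The first bound is Cauchy's estimate. Fix $x_0\in[0,1)$, and let $a_j(n)$ be the Taylor
coefficients of~$\beta$ at $x_0+n+iy_\pm$. By~\eqref{delay},
\begin{equation}\label{rec}
(j+1)\,a_{j+1}(n+1)=\sum_{i=0}^ja_i(n)\,a_{j-i}(n).
\end{equation}
We claim that $|a_j(n)|\le\alpha A^j(j+1)^{-2}n^{-\min(j+1,2n)}$ for suitable constants
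$\alpha$ and~$A$. For some $\alpha$ and all large~$A$, this holds when $n=1$ by the first
bound, and when $j=0$ by~\eqref{back}. If it holds for~$n$, then \eqref{rec} gives
\[
|a_{j+1}(n+1)|\le\frac{C\alpha^2A^j}{(j+2)^2}\,\frac{n^{-\min(j+2,\,2n+1)}}{j+1}
\le\frac{C\alpha^2A^j}{(j+2)^2}\,(n+1)^{-\min(j+2,\,2n+2)}
\]
with absolute constants~$C$. It suffices to take $A\ge C\alpha$.
\end{proof}

For part~(b) we work on a critical disc. Let $R$ be the supremum of those~$r$ for which
the functions $\beta(n+iy_++z)$, $n\ge1$, are uniformly bounded on $|z|\le r$. Then
$1\le R\le y_+$, because $\beta(n)\to\infty$. From now on write
\[
\beta_n(h):=R\,\beta(n+iy_++Rh)=\sum_{j\ge0}a_j(n)h^j .
\]
Thus $\beta_{n+1}'=\beta_n^2$, the recurrence~\eqref{rec} holds, and
\begin{equation}\label{apriori}
a_0(n)\sim-R/n,\qquad |a_j(n)|\le C^{j+1}n^{-\min(j+1,\,2n)}.
\end{equation}
Split $\beta_n=q_n+v_n$, where $q_n$ consists of the terms of degree less than~$n$. Then
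\begin{equation}\label{veq}
v_{n+1}'=v_n^2+2q_nv_n+e_n,\qquad v_{n+1}(0)=0,
\end{equation}
where $e_n$ consists of the terms of $q_n^2$ of degree at least~$n$. We write $\nu_n$ for
any quantity that is $O(2^{-An})$ for every~$A$. By~\eqref{apriori}, $|q_n|\le C/n$ and
$|e_n|\le\nu_n$ on $|h|\le2$.

The next two lemmas describe the coefficients of index at most $2^{n-L}$. They are
exponentially small in~$n$, at a rate that tends to infinity with~$L$ but is finite for
each~$L$.

\begin{lemma}\label{L:small}
For every $A$ there is an integer $L\ge1$ such that, for all large~$n$,
\[
|a_j(n)|\le2^{-An}\qquad\text{for }n\le j\le2^{n-L}.
\]
\end{lemma}

\begin{proof}
\emph{Step 1: a family of norms.} Let $m_n(r):=\max_{|h|=r}|\beta_n(h)|$. Cauchy's
estimate gives $m_n(r)^2\le m_{n+1}(r+\delta)/\delta$. For $r<1$, iterate this with the
increments $\delta_i=(1-r)2^{-i-1}$, $i\ge1$. Since $m_n((1+r)/2)$ is bounded in~$n$, we
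obtain
\begin{equation}\label{KO}
m_n(r)\le\prod_{i\ge1}\delta_i^{-2^{-i}}=\frac{8}{1-r}.
\end{equation}
For $\eta\ge0$, and $v$ analytic in the unit disc with $v(0)=0$, define
\[
\|v\|_\eta:=\sup_{d>0}\;d\max_{|h|=e^{-\eta-d}}|v(h)|,\qquad (Iv)(h):=\int_0^hv .
\]
The norm is nonincreasing in~$\eta$, and by the three circles theorem it is log-convex
in~$\eta$. Integrating along a radius gives
$\|I(vw)\|_\eta\le\|v\|_\eta\|w\|_\eta$. By~\eqref{KO} and Schwarz's lemma,
$\|v_n\|_0\le C_0$ for a constant $C_0\ge2$. Finally,
\begin{equation}\label{cross}
\|I(q_nv_n)\|_\eta\le\frac Cn\,\sup_{d>0}\;d\int_d^\infty e^{-s}
\max_{|h|=e^{-\eta-s}}|v_n(h)|\,ds\le\frac Cn\|v_n\|_\eta ,
\end{equation}
so \eqref{veq} gives
\begin{equation}\label{step}
\|v_{n+1}\|_\eta\le\|v_n\|_\eta^2+\frac Cn\|v_n\|_\eta+\nu_n,
\qquad\text{uniformly in }\eta\ge0 .
\end{equation}

\emph{Step 2: the term $q_nv_n$ matters little.} Suppose that $n$ is large and
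$\|v_n\|_\eta\le1/C_0$. Then $\|v_{n+2}\|_\eta\le C_0^{-3}$ by~\eqref{step}, and so
$\|v_{n+2}\|_{\eta/2}\le1/C_0$ by log-convexity. For fixed~$n$ we have $\|v_n\|_\eta\to0$
as $\eta\to\infty$. Hence, for all large~$n$, $\|v_n\|_\eta\le\frac12$ whenever
$\eta\ge C2^{-n/2}$.

In particular, $\|v_{\lfloor n/2\rfloor}\|_{\eta^*}\le\frac12$ for $\eta^*:=2^{-n/5}$.
Iterate~\eqref{step} at this fixed~$\eta^*$ from $\lfloor n/2\rfloor$ to~$n$. Given any
$\rho>0$, after a bounded number of steps each further step multiplies the norm by at
most~$\rho$ and adds at most~$\nu_n$. Thus $\|v_n\|_{\eta^*}=\nu_n$.

It follows that the range $s\ge2\eta^*$ contributes only $\nu_n$ to the supremum
in~\eqref{cross}. The range $d<s<2\eta^*$ contributes at most
$d\ln(2\eta^*/d)\|v_n\|_\eta\le2\eta^*\|v_n\|_\eta$. So for large~$n$, uniformly in
$\eta\ge0$,
\begin{equation}\label{step2}
\|v_{n+1}-I(v_n^2)\|_\eta\le2^{-n/5}\|v_n\|_\eta+\nu_n .
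\end{equation}

\emph{Step 3: the distance to the unit circle.} Let $\eta_n$ be the least $\eta\ge0$
with $\|v_n\|_\eta\le2^{-n/10}$. We claim that
\begin{equation}\label{front}
\eta_n\le Cn2^{-n}.
\end{equation}
Fix a large~$n$, and put $w_0:=v_n$, $w_{l+1}:=I(w_l^2)$, and
$\Delta_l:=\|v_{n+l}-w_l\|_0$. As long as $\Delta_l\le1$, \eqref{step2} gives
$\Delta_{l+1}\le3C_0\Delta_l+2C_02^{-n/5}$. So there is a constant
$\gamma\in(0,\frac12)$ such that
\[
\Delta_l\le(5C_0)^l\,2^{-n/5}\le\tfrac12\,2^{-(n+l)/10},\qquad1\le l\le\gamma n .
\]
For these~$l$ we have $\|w_l\|_0\le2C_0$ and $\|w_l\|_{\eta_n}\le2^{-2^ln/10}$. Put
$C_1:=10\log_2(4C_0)$ and $s:=2^{-l}(n+l+C_1)/n\le1$. Log-convexity gives
$\|w_l\|_{s\eta_n}\le\frac12\,2^{-(n+l)/10}$. Hence $\eta_{n+l}\le s\eta_n$, and so
\[
\frac{2^{n+l}\eta_{n+l}}{n+l}\le\Bigl(1+\frac{C_1}n\Bigr)\frac{2^n\eta_n}{n},
\qquad1\le l\le\gamma n .
\]
The product of the factors $1+C_1/n$ converges along the sequence
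$n\mapsto n+\lfloor\gamma n\rfloor$. This proves~\eqref{front}.

\emph{Step 4: the coefficients.} Fix~$l$, and let $\eta:=\eta_{n-l}$. Applying
\eqref{step2} $l$ times gives $\|v_n\|_\eta=O(2^{-(l+1)n/10})$. Cauchy's estimate on the
circle of radius $e^{-\eta-1/j}$ gives $|a_j(n)|\le je^{j\eta+1}\|v_n\|_\eta$ for
$j\ge n$. By~\eqref{front} we can choose $L=L(l)$ so that $e^{j\eta}\le2^n$ for
$j\le2^{n-L}$. Then $|a_j(n)|=O(2^{2n-(l+1)n/10})$, and $l$ is arbitrary.
\end{proof}

\begin{lemma}\label{L:large}
For every integer $L\ge1$ there is a constant $B$ such that, for all large~$n$,
\[
\max_{n\le j\le2^{n-L}}|a_j(n)|\ge2^{-Bn}.
\]
\end{lemma}

\begin{proof}
By~\eqref{growth} and Cauchy's estimate, $|a_j(m)|\le\exp(C2^m)4^{-j}$. So there is an
integer $L'\ge0$ such that
\begin{equation}\label{tail}
\sum_{j>2^{m+L'}}|a_j(m)|\,2^j\le2^{-m}\qquad\text{for large }m .
\end{equation}
Put $l:=L+L'+1$, $B:=2l+2$, and $J:=2^{n-L}$, and suppose that the conclusion fails for
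some large~$n$. We shall contradict the definition of~$R$.

For a formal power series~$w$, let $|w|_r$ be the sum of the moduli of its coefficients
of degree at most~$r$. This seminorm is submultiplicative, and
$|v_n|_J\le2^{-(2l+1)n}$. Solving~\eqref{veq} backwards gives the formal identity
\[
v_i=q_i\bigl(\sqrt{1+X}-1\bigr),\qquad X:=(v_{i+1}'-e_i)/q_i^2 .
\]
For $n-l\le i<n$ we have $|q_i|_J\le C/n$ and $|1/q_i|_J\le Cn$ by~\eqref{apriori}.
Hence, for $r\le J$,
\[
|v_i|_{r-1}\le Cn\bigl(J\,|v_{i+1}|_r+\nu_n\bigr),
\]
provided that $|v_{i+1}|_r\le2^{-3n}$, which ensures $|X|_{r-1}\le\frac12$. So each
backward step loses one degree and at most a factor~$2^{2n}$ in our bound. With
$m:=n-l$ we obtain $|v_m|_{J-l}\le2^{-n}$.

Since $J-l\ge2^{m+L'}$, this and~\eqref{tail} show that $|v_m|\le\frac14$ on the disc
$|h|\le1+1/J$. By~\eqref{veq}, the maxima $\mu_i$ of $|v_i|$ on this disc satisfy
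$\mu_{i+1}\le2(\mu_i^2+C\mu_i/i+\nu_i)$. So $\mu_i\le\frac14$ for all $i\ge m$. The
functions $\beta_i$ are then uniformly bounded on a disc of radius greater than~$1$,
which is the desired contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:beta}(b)]
The plan is to show that, once the coefficients are small, \eqref{rec} almost conserves
a suitably normalized coefficient along each diagonal $j-n=m$.

Fix $n_*$ such that $a_0(n)\ne0$ for $n\ge n_*$, and put
\[
P_n:=\prod_{n_*\le i<n}2a_0(i),\qquad D_m(n):=\frac{(m+n)!}{m!\,P_n}\,a_{m+n}(n).
\]
By~\eqref{apriori}, $(c/n)^n\le|P_n|\le(C/n)^n$, and there is a constant $\Gamma>3$ such
that $|D_m(n)|\le e^{(\Gamma-3)n}$ for $n\le m\le3n$. With
$\gamma_m(n):=\min(1,e^{m-\Gamma n})$ we therefore have
\begin{equation}\label{bdry}
\gamma_m(n)|D_m(n)|\le1,\qquad n\le m\le3n .
\end{equation}
Let $m\ge3n$. Separating the terms $i=0$ and $i=j$ in~\eqref{rec} gives
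\[
|D_m(n+1)-D_m(n)|\le\sum_{1\le i\le(m+n)/2}\Bigl|\frac{a_i(n)}{a_0(n)}\Bigr|\,
F_i\,|D_{m-i}(n)|,
\]
where, since $m-i\ge m/3\ge n$,
\[
F_i:=\prod_{r=0}^{i-1}\frac{m+n-r}{m-r}=\prod_{r=1}^n\frac{m+r}{m-i+r}\le\min(2^i,3^n).
\]
Also $\gamma_m(n)/\gamma_{m-i}(n)\le\min(e^i,e^{\Gamma n})$. By~\eqref{apriori},
\[
\sum_{1\le i<n}|a_i(n)/a_0(n)|\,(2e)^i\le C/n .
\]
By Lemma~\ref{L:small} we can fix~$L$ such that, for large~$n$,
\[
(3e^\Gamma)^n\sum_{n\le i\le2^{n-L}}|a_i(n)/a_0(n)|\le1/n .
\]
So there is a constant~$C_2$ such that, for large~$n$ and $3n\le m\le2^{n-L}$,
\begin{equation}\label{cons}
\gamma_m(n)\,|D_m(n+1)-D_m(n)|\le\frac{C_2}{n}\max_{m/3\le m'<m}\gamma_{m'}(n)\,|D_{m'}(n)| .
\end{equation}

Let $B$ correspond to $L$ in Lemma~\ref{L:large}. Put $A:=B+2C_2+2$, and let $L_1>L$
correspond to~$A$ in Lemma~\ref{L:small}. Given a large~$k$, choose the integer~$n_0$
with $2k\le2^{n_0-L_1}<4k$, and put $J:=2^{n_0-L}\asymp k$. For $n_0\le n\le k/(3\Gamma)$
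define
\[
U(n):=\max\Bigl(1,\ \max_{n\le m\le k}\gamma_m(n)|D_m(n)|\Bigr),\qquad
V(n):=\max_{k<m\le J}|D_m(n)| .
\]

At time $n_0$ we have $|a_j(n_0)|\le2^{-An_0}$ for $n_0\le j\le2k$. The coefficient
supplied by Lemma~\ref{L:large} therefore has index in $(2k,J]$. The factor
$(m+n_0)!/m!$ increases with~$m$. So with $W:=(k+n_0)!/(k!\,|P_{n_0}|)\ge k^{n_0}$ we get
$V(n_0)\ge2^{-Bn_0}W$ and $U(n_0)\le2^{-An_0}W$. Thus
\begin{equation}\label{lead}
V(n_0)/U(n_0)\ge2^{(2C_2+2)n_0}.
\end{equation}

In our range of~$n$ we have $\gamma_m(n)=1$ for $m\ge k/3$, and $\gamma_m(n)$ is always
nonincreasing in~$n$. So \eqref{bdry} and~\eqref{cons} show that, as long as
$V(n)\ge U(n)$,
\[
U(n+1)\le(1+C_2/n)\,U(n),\qquad V(n+1)\ge(1-C_2/n)\,V(n).
\]
Over the whole range, these steps divide $V/U$ by at most
$Ck^{2C_2}\le C2^{2C_2n_0}$. By~\eqref{lead}, $V(n)\ge U(n)\ge1$ throughout.

Hence for each such~$n$ there is an $m\in(k,J]$ with
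\[
|a_{m+n}(n)|\ge|P_n|\,(2J)^{-n}\ge C^{-k}k^{-2n}.
\]
Take $j:=m+n$, and recall that $\beta^{(j)}(n+iy_+)=j!\,R^{-j-1}a_j(n)$.
\end{proof}

\section{The size of the derivatives of the density}\label{S:size}

For $k\ge1$, put $\omega_k(x):=k^{-2\min(x^+,\,k/8)}$, where $x^+:=\max(x,0)$. This
weight is nonincreasing in both $x$ and~$k$. Concavity in~$d$ shows that
$2d\ln k\le\frac k4\ln(8+8d)$ for $0\le d\le k/8$, and hence
\begin{equation}\label{slow}
\omega_k(y)\le2^k(1+|y-x|)^{k/4}\,\omega_k(x)\qquad\text{for all real }x,y .
\end{equation}

\begin{theorem}\label{T:size}
There are constants $c,C>0$ and $L\ge1$ for which the following hold.

{\rm(a)} If $k\ge1$ and $|\Im z|\le c$, then $|f^{(k)}(z)|\le(Ck)^k\omega_k(\Re z)$.

{\rm(b)} If $k$ is large and $-\kappa\ln k+C\le x\le ck$, then
\[
\max_{|y-x|\le L}|f^{(k)}(y)|\ge(ck)^k\,\omega_k(x).
\]
\end{theorem}

To pass between $\beta$ and~$f$ we use the kernels
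\[
Q_{m,\theta}(v):=\int_0^\infty t^me^{-\theta t+it(v-2\ln t)}\,dt .
\]

\begin{lemma}\label{L:Q}
Fix $\theta>0$. For all real~$v$ and integers $m\ge1$,
\[
|Q_{m,\theta}(v)|\le(Cm)^m\bigl(1+|v-2\ln m|\bigr)^{-m}.
\]
\end{lemma}

\begin{proof}
With $d:=v-2\ln m$ and $t=m\tau$, the integral becomes
\[
m^{m+1}\int_0^\infty\bigl(\tau\,e^{-\theta\tau-2i\tau\ln\tau+i\tau d}\bigr)^m\,d\tau .
\]
Move the contour to the segment from $0$ to $1\pm i$, followed by a horizontal ray,
where the sign is that of~$d$. On this contour $|e^{i\tau d}|=e^{-|d\Im\tau|}$ and
$|\Im(\tau\ln\tau)|\le|\Im\tau|(1+|\ln|\tau||)$. So the quantity in parentheses has
modulus at most $C/(1+|d|)$ on the segment, and at most
$C|\tau|^3e^{-\theta\Re\tau-|d|}$ on the ray.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:size}]
We have $f^{(k)}(x)=\pi^{-1}\Re\int_0^\infty(it)^k\phi(-t)e^{itx}\,dt$. Comparing
with~\eqref{rot} and using the convolution theorem, we get for $j,m\ge1$
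\begin{align}
|f^{(j+m)}(x)|&\le\int_{-\infty}^\infty|\beta^{(j)}(\xi+iy_-)|\,|Q_{m,c_0/4}(\xi-x)|\,d\xi,
\label{tof}\\
|\beta^{(j+m)}(\xi+iy_+)|&\le\int_{-\infty}^\infty|f^{(j)}(y)|\,|Q_{m,1}(\xi-y)|\,dy.
\label{tobeta}
\end{align}

(a) Consider real arguments first. We may assume $k\ge10$. Put $j:=\lceil k/2\rceil$ and
$m:=k-j\ge k/4+2$. Since $(k/n)^{2n}\le e^k$ for all $n>0$, Theorem~\ref{T:beta}(a) gives
$|\beta^{(j)}(\xi+iy_-)|\le C^kk^j\omega_k(\xi)$. Now \eqref{tof}, Lemma~\ref{L:Q},
and~\eqref{slow} yield
\[
|f^{(k)}(x)|\le(Ck)^k\omega_k(x+2\ln m)\le(Ck)^k\omega_k(x).
\]
Consequently $|f^{(k+i)}(x)|/i!\le C^{k+i}k!\,\omega_k(x)$ for all $k\ge1$ and $i\ge0$.
Summing the Taylor series extends the bound to a strip.

(b) Let $n:=\lfloor x+2\ln k\rfloor$. Since $2-\kappa=1/\ln2$, suitable choices of $c$
and~$C$ allow us to apply Theorem~\ref{T:beta}(b) with $2k$ in place of~$k$. We obtain an
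$m\in(k,2Kk]$ such that
\[
|\beta^{(k+m)}(n+iy_+)|\ge C^{-k}k^{k+m}\omega_k(x).
\]
Since $n-2\ln m=x+O(1)$, Lemma~\ref{L:Q} gives
$|Q_{m,1}(n-y)|\le C^kk^m(1+|y-x|)^{-k}$. Insert this in~\eqref{tobeta}, and use part~(a)
and~\eqref{slow} where $|y-x|>L$. For any $L\ge1$ and large~$k$ the result is
\[
C^{-k}k^k\omega_k(x)\le2L\max_{|y-x|\le L}|f^{(k)}(y)|+C^kk^k\omega_k(x)\,L^{-k/2},
\]
with constants independent of~$L$. Fix $L$ so large that the last term is at most half
of the left side.
\end{proof}

\section{Counting the zeros}\label{S:count}

The link between the size of high derivatives and their oscillation goes back to P\'olya
and Wiener~\cite{PW}. Our lower count is a local version of the classical orthogonality
argument for the Sturm--Hurwitz theorem.

We use two standard facts. First, suppose that $h$ is analytic with $|h|\le1$ in a fixed
open rectangle containing $[-L,L]$, and that $\max_{[-L,L]}|h|\ge e^{-T}$ with $T\ge1$.
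Then $h$ has at most $CT$ zeros in $[-L,L]$, and $|h|\ge e^{-CT}$ on $[-L,L]$ outside a
set of measure $L/2$. This follows from Jensen's formula and Cartan's
estimate~\cite[Lectures~2 and~11]{Lev}, after a conformal map onto the disc that sends
the maximum point to~$0$. Second, by P\'olya's form of Cartan's lemma, the set of real
points where a monic polynomial of degree~$N$ has modulus less than $\rho^N$ has measure
at most~$4\rho$.

\begin{proof}[Proof of Theorem~\ref{T:main}]
\emph{Part (iii).} Let $x$ be as in Theorem~\ref{T:size}(b); we may assume that
$c\le1/20$ there. On a bounded neighborhood of~$x$, the weight $\omega_k$ varies by a
factor~$k^{O(1)}$. So the first fact applies to a constant multiple of
$f^{(k)}(x+\cdot)$, with $T=Ck$. Hence $f^{(k)}$ has at most $Ck$ zeros in $[x-L,x+L]$,
which gives the upper bound in~(iii). Moreover,
\begin{equation}\label{most}
|f^{(k)}|\ge(ck)^k\omega_k(x)\quad\text{on $[x-L,x+L]$ outside a set of measure $L/2$.}
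\end{equation}

Let $\Lambda\ge2L$. Suppose that in $(x-\Lambda,x+\Lambda)$ the function $f^{(k)}$
changes sign only at $x_1,\dots,x_N$, where $N\le k/4$. Put $m:=\lfloor k/2\rfloor$ and
\[
P(y):=\Bigl(1-\frac{(y-x)^2}{\Lambda^2}\Bigr)^m\prod_{i=1}^N\frac{y-x_i}{\Lambda},
\qquad S:=\Bigl|\int_{x-\Lambda}^{x+\Lambda}f^{(k)}(y)P(y)\,dy\Bigr| .
\]
The integrand has constant sign. By~\eqref{most} and the second fact, with $\rho=L/8$,
\[
S\ge(ck)^k\omega_k(x)\,\Lambda^{-k/4}.
\]
On the other hand, $|P|\le5^m3^N$ in the complex disc $|y-x|\le2\Lambda$. So
$|P^{(m)}|\le C^km!\,\Lambda^{-m}$ on the interval of integration. There we also have
$\omega_{k-m}(y)\le2^kk^{2\Lambda}\omega_k(x)$ for large~$k$. Integrate by parts
$m$~times; the boundary terms vanish. Theorem~\ref{T:size}(a) then gives, for $k$ large
in terms of~$\Lambda$,
\[
S\le(Ck)^k\omega_k(x)\,\Lambda^{-k/2}.
\]
The constants in the two estimates do not depend on~$\Lambda$. The estimates therefore
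contradict each other if $\Lambda$ is a large enough constant. This proves~(iii).

\emph{Part (i).} Theorem~\ref{T:tails} and analyticity show that every $N_k^*$ is
finite, and $N_k\ge k$. So we may assume that $k$ is large. The lower bound follows by
applying~(iii) to $\asymp k$ disjoint intervals.

By Theorem~\ref{T:tails}, all real zeros of $f^{(k)}$ lie in $I_-\cup I_+$, where
\[
I_-:=[-\kappa\ln(k\ln k)-C,\;0],\qquad I_+:=[0,2k].
\]
If $k'\ge k$, Rolle's theorem shows that on any interval $f^{(k)}$ has at most $k'-k$
more zeros than $f^{(k')}$. We can choose $k'=O(k\ln k)$ so that (iii) applies to
$f^{(k')}$ on all of~$I_-$. Thus $f^{(k)}$ has $O(k\ln^2k)$ zeros in~$I_-$. Similarly,
a suitable $k'=O(k)$ shows that it has $O(k^2)$ zeros in~$I_+$.

\emph{Part (ii).} Theorem~\ref{T:tails} and~(iii) give everything except the lower bound
on the largest zero. Fix $\eps\in(0,1)$, put $x_0:=(1-\eps)k$, and suppose that $k$ is
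large and $f^{(k)}$ has no zero in $(x_0,\infty)$. As before, let $G_j:=(-1)^jf^{(j)}$.
Then $G_k>0$ on $(x_0,\infty)$, and integrating from $+\infty$ shows that $G_j>0$ there
for all $j\le k$. Taylor's formula gives
\[
f(x_0)\ge G_{k-1}(y)\,\frac{(y-x_0)^{k-1}}{(k-1)!},\qquad y>x_0 .
\]
Put $x:=x_0+\eps k/4$ and $h:=f^{(k-1)}$, and let $\|\cdot\|$ be the maximum norm on
$[x-L,x+L]$. The bound~\eqref{crude} holds for arbitrarily small $\delta$, so
\begin{equation}\label{hsmall}
\|h\|\le C^kf(x_0)\le k^{-x_0+o(k)}.
\end{equation}

Choose $k'\asymp k$, with $k'\ge20k$, so that Theorem~\ref{T:size}(b) applies to
$f^{(k')}$ at~$x$. With $r:=k'-k+1$, that theorem gives
\[
\|h^{(r)}\|\ge C^{-k}k^{k'-2x},\qquad\|h^{(2r)}\|\le C^kk^{k'+r-2x}.
\]
For $0<\rho\le1$ we also have
\[
\|h^{(r)}\|\le(Cr/\rho)^r\,\|h\|+(C\rho/r)^r\,\|h^{(2r)}\| .
\]
To see this, take the Taylor polynomial of~$h$ of degree $2r-1$ at a point where
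$|h^{(r)}|$ is largest, and apply V.~Markov's inequality for its $r$th derivative on a
subinterval of length~$\rho$ containing that point. If $\rho$ is a small enough constant,
the last term is at most half of the left side. Therefore
\[
\|h\|\ge C^{-k}k^{k-2x}=k^{-x_0+\eps k/2+o(k)},
\]
which contradicts~\eqref{hsmall}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{D} Drmota, M. An analytic approach to the height of binary search trees~II.
\emph{J.~ACM} {\bf 50} (2003), 333--374.

\bibitem{FH} Fill, J.~A. and Hung, W.-C. On the tails of the limiting {\tt QuickSort}
density. \emph{Electron. Commun. Probab.} {\bf 24} (2019). arXiv:1808.00643.

\bibitem{FJ} Fill, J.~A. and Janson, S. Smoothness and decay properties of the limiting
Quicksort density function. In \emph{Mathematics and Computer Science (Versailles,
2000)}, Birkh\"auser, Basel, 2000, 53--64. arXiv:math/0005235.

\bibitem{J} Janson, S. On the tails of the limiting Quicksort distribution.
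\emph{Electron. Commun. Probab.} {\bf 20} (2015). arXiv:1508.07230.

\bibitem{KS} Knessl, C. and Szpankowski, W. Quicksort algorithm again revisited.
\emph{Discrete Math. Theor. Comput. Sci.} {\bf 3} (1999), 43--64.

\bibitem{Kw} Kwa\'snicki, M. A new class of bell-shaped functions.
\emph{Trans. Amer. Math. Soc.} {\bf 373} (2020), 2255--2280.

\bibitem{KwS} Kwa\'snicki, M. and Simon, T. Characterisation of the class of bell-shaped
functions. \emph{Math.~Z.} {\bf 301} (2022). arXiv:1910.07752.

\bibitem{Lev} Levin, B.~Ya. \emph{Lectures on Entire Functions.} Amer. Math. Soc.,
Providence, RI, 1996.

\bibitem{PW} P\'olya, G. and Wiener, N. On the oscillation of the derivatives of a
periodic function. \emph{Trans. Amer. Math. Soc.} {\bf 52} (1942), 249--256.

\bibitem{Reg} R\'egnier, M. A limiting distribution for quicksort.
\emph{RAIRO Inform. Th\'eor. Appl.} {\bf 23} (1989), 335--343.

\bibitem{Roe} R\"osler, U. A limit theorem for ``Quicksort''.
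\emph{RAIRO Inform. Th\'eor. Appl.} {\bf 25} (1991), 85--100.

\bibitem{TH} Tan, K.~H. and Hadjicostas, P. Some properties of a limiting distribution
in Quicksort. \emph{Statist. Probab. Lett.} {\bf 25} (1995), 87--94.

\bibitem{Z} Zacharovas, V. On the exponential decay of the characteristic function of the
quicksort distribution. Preprint, 2016. arXiv:1605.04018.

\end{thebibliography}

\end{document}
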